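\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\bm{X}}
\newcommand{\bx}{\bm{x}}
\newcommand{\be}{\bm{e}}
\newcommand{\p}{\partial}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Cz}{\mathcal{C}}
\newcommand{\Le}{\mathcal{L}_\epsilon}
\newcommand{\Lb}{\overline{\mathcal{L}}_\epsilon}
\newcommand{\Lam}{\overline{\Lambda}}
\newcommand{\Rd}{\mathcal{R}_{\rm d}}
\newcommand{\Rn}{\mathcal{R}_{\rm n}}
\newcommand{\hk}{\widehat{\kappa}}
\newcommand{\ub}{\overline{u}}
\newcommand{\Pt}{\widetilde{P}}
\newcommand{\lge}{\lvert\log\epsilon\rvert}

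\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\title{Sharp remainder estimates for the slender body Neumann-to-Dirichlet map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the slender body Neumann-to-Dirichlet (NtD) and Dirichlet-to-Neumann (DtN) maps for the Laplace equation outside a closed filament of radius $\epsilon$ in $\R^3$. Ohm wrote each map as the Fourier multiplier of a straight filament plus two remainders. One is small but not smoother, and the other is smoother but of unknown size. We show that the first can be removed, and we determine the size and regularity of the second. For a $C^{2,\beta}$ centerline and $0<\alpha<\beta<1$, the DtN remainder maps $C^{1,\alpha}$ to $C^{0,\beta}$ with norm of exact order $\lge^{-2}$. The NtD remainder maps $C^{0,\alpha}$ to $C^{1,\beta}$ with norm of exact order $1$, and its distance from an explicit integral operator independent of $\epsilon$ has exact order $\epsilon^{1+\alpha-\beta}$. We obtain matching upper and lower bounds for all $0<\alpha<\beta<\infty$. For smooth centerlines the remainders gain two derivatives and no more.
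\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The \emph{slender body Neumann-to-Dirichlet (NtD) map} $\Le$ acts on functions of arclength along a filament of radius $\epsilon$. It sends the total flux through each cross section to the boundary value of an exterior harmonic function which is constant on each cross section. Mori, Ohm and Spirn \cite{MOS} introduced this boundary value problem for Stokes flow. For a straight periodic filament the map is a Fourier multiplier $\Lb$, computed by Mori and Ohm \cite{MO}. We ask how far $\Le$ is from $\Lb$ when the filament is curved.

The closest earlier result is due to Ohm \cite[Theorem 1.2]{Ohm}. For a $C^{2,\beta}$ centerline and $0<\alpha<\gamma<\beta<1$, it states that
\begin{equation}\label{eq:old}
\Le^{-1}=\Lb^{-1}+\mc R_{{\rm d},\epsilon}+\mc R_{{\rm d},+}\,,\qquad
\Le=({\bf I}+\mc R_{{\rm n},\epsilon})\Lb+\mc R_{{\rm n},+}\,,
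\end{equation}
the second identity holding for small $\epsilon$ and data of mean zero. For any $\alpha^+\in(\alpha,\beta]$, the operator $\mc R_{{\rm d},\epsilon}:C^{1,\alpha}\to C^{0,\alpha}$ has norm $O(\epsilon^{2-\alpha^+})$, and $\mc R_{{\rm n},\epsilon}$ has norm $O(\epsilon^{1-\alpha^+}\lge^{1/2})$ on $C^{1,\alpha}$. These terms gain no regularity. The operators $\mc R_{{\rm d},+}:C^{1,\alpha}\to C^{0,\gamma}$ and $\mc R_{{\rm n},+}:C^{0,\alpha}\to C^{1,\gamma}$ do gain regularity, but their norms depend on $\epsilon$ in an unspecified way.

Our main result, Theorem \ref{thm:main}, shows that one may take $\mc R_{{\rm d},\epsilon}=\mc R_{{\rm n},\epsilon}=0$ and $\gamma=\beta$. It gives the $\epsilon$-dependence of what is left, and it covers centerlines of any higher regularity. Theorem \ref{thm:sharp} shows that the rates are attained by every centerline and that the range of exponents cannot be enlarged.

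\emph{Motivation:} The Stokes version of \eqref{eq:old} underlies the well-posedness theory for elastic filaments in \cite{OhmFree,OhmFBP}, where the need to balance the two kinds of remainder is one of the difficulties. The straight multiplier has also been used as a model for the dynamics of curved filaments \cite{OhmCurve}. For such purposes one wants to know how the remainder compares with the main term as $\epsilon\to0$. We answer this for the Laplace problem; the Stokes problem is not treated here. The classical expansions outside a thin tube, as in \cite{KR,MNP}, concern fixed smooth data, whereas operator bounds must also cover wavenumbers beyond $1/\epsilon$.

\emph{Method:} The smoothing comes from two cancellations. Bending multiplies the area of a cross section element by a factor $h$ and divides the tangential wavenumber by the same factor, so the principal symbol is unchanged. The terms linear in the curvature then disappear on averaging over the angle. To see both effects we use the weak form of the equation with explicit frequency-localized test functions, in place of the layer potentials of \cite{Ohm}. These test functions are a version of the usual boundary parametrix for a DtN map \cite{LU}. We handle rough coefficients by Bony's paraproduct splitting \cite{BCD}, as is done for water waves in \cite{AM}.

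\subsection{Geometry}
Let $\X:\T=\R/\Z\to\R^3$ parameterize a closed curve $\Gamma_0$ by arclength, with $\abs{\X(s)-\X(s')}\ge c_\Gamma\abs{s-s'}$ for $\abs{s-s'}\le\frac12$. We assume that $\X$ lies in the H\"older--Zygmund space $\Cz^{2+\beta}$ for some $\beta>0$; these spaces are defined below. Let $\kappa=\abs{\X''}$. Fix $r_*<1/(2\max\kappa)$ such that the normal discs of radius $r_*$ are disjoint. By Fenchel's theorem, $\int_\T\kappa^2\ge4\pi^2$ and $r_*<1/(4\pi)$. For $0<\epsilon<r_*/4$, let $\Sigma_\epsilon$ be the set of points within distance $\epsilon$ of $\Gamma_0$, let $\Gamma_\epsilon=\p\Sigma_\epsilon$, and let $\Omega_\epsilon=\R^3\setminus\overline{\Sigma_\epsilon}$.

We use the parallel frame of Bishop \cite{Bishop}, defined for $s\in\R$ by
\[
\be_{\rm t}=\X',\qquad \be_{\rm t}'=\kappa_1\be_{\rm n_1}+\kappa_2\be_{\rm n_2}\,,\qquad \be_{{\rm n}_j}'=-\kappa_j\be_{\rm t}\,.
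\]
The frame lies in $\Cz^{1+\beta}(\R)$, and $\kappa_j\in\Cz^\beta(\R)$. After one period the frame returns rotated by a fixed angle, which does not affect integrals over a cross section. For $y=r(\cos\theta,\sin\theta)$ with $r<r_*$, put
\[
\Psi(s,y)=\X(s)+y_1\be_{\rm n_1}(s)+y_2\be_{\rm n_2}(s)\,,\qquad \hk=\kappa_1\cos\theta+\kappa_2\sin\theta\,,\qquad h=1-r\hk\in[\tfrac12,\tfrac32]\,.
\]
We identify a function near $\Gamma_0$ with its pullback by $\Psi$, and $\nabla,\div,\Delta$ denote the flat operators in $(s,y)$. The Euclidean metric is $h^2ds^2+dy^2$, so the Euclidean Laplacian is
\[
\Delta_{\bx}=h^{-1}\div(A\nabla\,\cdot\,)\,,\qquad A=\diag(h^{-1},h,h)\,.
\]
We write $t=r-\epsilon$. For a function $V(s,y)$, we let $V^\circ$ be its mean over $\theta$ and set $V^\perp=V-V^\circ$. Since $\hk^\circ=0$, for each fixed $y$ we have
\begin{equation}\label{eq:Amean}
\norm{A-{\bf I}}_{\Cz^\beta}\lesssim r\,,\qquad \norm{(A-{\bf I})^\circ}_{\Cz^\beta}\lesssim r^2\,.
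\end{equation}
Throughout, constants depend only on the H\"older exponents, $\norm{\X'}_{\Cz^{1+\beta}}$, $c_\Gamma$ and $r_*$, unless we say otherwise. In particular they never depend on $\epsilon$.

\subsection{Slender body Neumann-to-Dirichlet map}
Given $v(s)$, let $u$ be the harmonic function in $\Omega_\epsilon$ which decays at infinity and equals $v(s)$ on $\Gamma_\epsilon$. The \emph{slender body Dirichlet-to-Neumann (DtN) map} is
\[
\Le^{-1}[v](s)=-\int_0^{2\pi}\p_ru\big|_{r=\epsilon}\,\epsilon h\,d\theta\,,
\]
and the NtD map $\Le$ is its inverse. With this sign, $\int_\T v\,\Le^{-1}[v]\,ds=\int_{\Omega_\epsilon}\abs{\nabla_{\bx}u}^2d\bx$.

Fix a smooth even function $\varphi$ supported in $\frac12\le\abs{\xi}\le2$ with $\sum_{j\in\Z}\varphi(2^{-j}\xi)=1$ for $\xi\neq0$. Let $D=-i\p_s$, let $P_N=\varphi(D/N)$ for $N=2,4,8,\dots$, and let $P_1={\bf I}-\sum_{N\ge2}P_N$. On $1$-periodic functions, $P_1$ is the mean. For $\sigma>0$ we set
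\[
\norm{g}_{\Cz^\sigma}=\sup_{N\ge1}N^\sigma\norm{P_Ng}_{L^\infty}\,.
\]
For noninteger $\sigma$, $\Cz^\sigma$ is the H\"older space $C^{\lfloor\sigma\rfloor,\sigma-\lfloor\sigma\rfloor}$. Each $\Cz^\sigma$ is an algebra and is stable under composition with smooth functions \cite[Chapter 2]{BCD}.

\subsubsection{The straight filament}
Let $e_\xi(s)=e^{i\xi s}$ for $\xi\in2\pi\Z$. By \cite{MO}, $\Lb^{-1}e_\xi=\lambda(\abs\xi)e_\xi$ for $\xi\ne0$, where
\begin{equation}\label{eq:symbol}
\lambda(\xi)=2\pi\epsilon\xi\,\frac{K_1(\epsilon\xi)}{K_0(\epsilon\xi)}
\end{equation}
and $K_0,K_1$ are modified Bessel functions. The straight problem does not determine the zero mode. We define
\[
\lambda(0)=\frac{2\pi}{\log(c_0/\epsilon)}\,,\qquad c_0=2e^{-\gamma_{\rm E}}\,,
\]
where $\gamma_{\rm E}$ is Euler's constant; a similar convention appears in \cite{OhmCurve}. On data of mean zero, $\Lb$ and $\Lb^{-1}$ are the operators in \eqref{eq:old}. Taking $\lambda(0)=0$ instead would change $\Lb^{-1}$ by a rank one operator of size $\lge^{-1}$.

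\subsubsection{Statement of main theorem}
Define the remainders $\Rd$ and $\Rn$ by
\[
\Le^{-1}=\Lb^{-1}+\Rd\,,\qquad \Le=\Lb+\Rn\,.
\]
The limit of $\Rn$ as $\epsilon\to0$ will be the operator
\begin{equation}\label{eq:K}
\begin{aligned}
\mc K[f](s)&=\int_{-1/2}^{1/2}H_0(s,x)f(s+x)\,dx\,,\\
4\pi H_0(s,x)&=\frac1{\abs{\X(s+x)-\X(s)}}-\frac1{\abs x}-\sum_{n\ne0}\Big(\frac1{\abs{x+n}}-\frac1{\abs n}\Big)\,.
\end{aligned}
\end{equation}
This is the Laplace analogue of the nonlocal operator of Keller and Rubinow \cite{KR}, with the contribution of the straight periodic line removed. Its kernel is bounded.

\begin{theorem}[Decomposition of slender body DtN and NtD]\label{thm:main}
Let $0<\alpha<\beta<\infty$, $\X\in\Cz^{2+\beta}$ and $0<\epsilon<r_*/4$. Then $\Le:\Cz^\alpha(\T)\to\Cz^{1+\alpha}(\T)$ is an isomorphism, and for $0<\gamma\le\min\{\beta,\alpha+2\}$,
\begin{align}
\norm{\Rd}_{\Cz^{1+\alpha}\to\Cz^{\gamma}}&\lesssim\lge^{-2}\,,\label{eq:main1}\\
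\norm{\Rn}_{\Cz^{\alpha}\to\Cz^{1+\gamma}}&\lesssim\max\{1,\epsilon^{1+\alpha-\gamma}\}\,.\label{eq:main2}
\end{align}
Moreover, $\mc K$ maps $\Cz^\alpha$ boundedly to $\Cz^{2+\alpha}$, and for $\alpha<\sigma\le\min\{1+\beta,2+\alpha\}$,
\begin{equation}\label{eq:main3}
\norm{\Rn-\mc K}_{\Cz^\alpha\to\Cz^\sigma}\lesssim\epsilon^{2+\alpha-\sigma}\,.
\end{equation}
\end{theorem}

In the setting of \eqref{eq:old}, where $\beta<1$, this gives
\[
\Le=\Lb+\mc K+\mc E_\epsilon\,,\qquad \norm{\mc E_\epsilon}_{C^{0,\alpha}\to C^{1,\alpha}}\lesssim\epsilon\,,\qquad \norm{\mc E_\epsilon}_{C^{0,\alpha}\to C^{1,\beta}}\lesssim\epsilon^{1+\alpha-\beta}\,.
\]
Thus the only term which is not explicit is both small and smoother. For comparison, $\Lb:C^{0,\alpha}\to C^{1,\alpha}$ has norm of order $\epsilon^{-1}$.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $0<\alpha<\beta<\infty$ and $\X\in\Cz^{2+\beta}$. Here constants and the smallness of $\epsilon$ may depend on $\X$.
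\begin{enumerate}
\item For small $\epsilon$, each of \eqref{eq:main1}, \eqref{eq:main2} and \eqref{eq:main3} also holds with $\gtrsim$ in place of $\lesssim$.
\item If $\beta>1$, $\epsilon$ is small and $\gamma>\alpha+2$, then neither $\Rd:\Cz^{1+\alpha}\to\Cz^\gamma$ nor $\Rn:\Cz^\alpha\to\Cz^{1+\gamma}$ is bounded.
\item The same conclusion holds for every $\epsilon<r_*/4$ if $\Gamma_0$ is a convex plane curve and $\X\notin\Cz^{2+\gamma}$.
\end{enumerate}
\end{theorem}

Any positive $\frac12$-periodic function with integral $2\pi$ over $\T$ is the curvature of a closed convex plane curve. Part (3) therefore shows that the condition $\gamma\le\beta$ is needed.

\subsubsection{Key lemmas}
We abbreviate $\Lambda=\Le^{-1}$ and $\Lam=\Lb^{-1}$, and we write $\langle f,g\rangle=\int_\T f\overline g\,ds$. Set
\[
\ell(z)=\log\Big(2+\frac1z\Big)\,,\qquad \lambda_N=\frac{1+\epsilon N}{\ell(\epsilon N)}\,,\qquad B_N=N^{-2-\alpha}+\epsilon^2\lge\,N^{-\beta}\,.
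\]
We will often use the inequality
\begin{equation}\label{eq:logs}
\ell(r)\lesssim\ell(Nr)\log(2N)\,,\qquad N\ge1\,,\ r>0\,.
\end{equation}
Since $\alpha<\beta$, it gives $B_N\lesssim N^{-2-\alpha}$ when $N\le1/\epsilon$. The number $\lambda_N$ is the size of the symbol \eqref{eq:symbol} at frequency $N$: section \ref{sec:straight} shows that for periodic $g$,
\begin{equation}\label{eq:mult}
\norm{P_N\Lam g}_{L^\infty}\asymp\lambda_N\norm{P_Ng}_{L^\infty}\,.
\end{equation}

The first lemma contains the two cancellations described above.

\begin{lemma}[Remainder at each frequency]\label{lem:A}
For $v\in\Cz^{1+\alpha}(\T)$ and all dyadic $N\ge1$,
\[
\norm{P_N\Rd v}_{L^\infty}\lesssim\frac{B_N}{\ell(\epsilon N)}\norm{\Lam v}_{\Cz^\alpha}\,.
\]
\end{lemma}

The next two lemmas concern the limit operator.

\begin{lemma}[Comparison with $\mc K$]\label{lem:B}
For $v\in\Cz^{1+\alpha}(\T)$, $f=\Lambda v$ and $1\le N\le1/\epsilon$,
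\[
\norm{P_N(v-\Lb f-\mc Kf)}_{L^\infty}\lesssim\epsilon^2\ell(\epsilon N)^2N^{-\alpha}\norm{\Lam v}_{\Cz^\alpha}\,.
\]
\end{lemma}

\begin{lemma}[Exact order of $\mc K$]\label{lem:K}
As $\xi\to\infty$, we have $\xi^2\langle\mc Ke_\xi,e_\xi\rangle\to-\frac1{48\pi}\int_\T\kappa^2\,ds$.
\end{lemma}

The last two lemmas limit the amount of smoothing.

\begin{lemma}[Lower bound at high wavenumbers]\label{lem:high}
Let $\beta>1$. There are $c,M,\epsilon_1>0$ such that $\langle\Rd e_\xi,e_\xi\rangle\ge c\,\epsilon/\xi$ whenever $\epsilon\le\epsilon_1$ and $\xi\ge M/\epsilon$.
\end{lemma}

\begin{lemma}[Convex plane filaments]\label{lem:convex}
If $\Gamma_0$ is a convex plane curve and $\Lambda[1]\in\Cz^\gamma$, then $\X\in\Cz^{2+\gamma}$.
\end{lemma}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:sharp}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T=\Rd\Lb$, so that $\Lambda\Lb={\bf I}+T$. By Lemma \ref{lem:A} and \eqref{eq:logs}, for $\gamma\le\beta$,
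\begin{equation}\label{eq:T}
\norm{T}_{\Cz^\alpha\to\Cz^\gamma}\lesssim
\begin{cases}\lge^{-1}\,,&\gamma<\alpha+2\,,\\ 1\,,&\gamma=\alpha+2\,.\end{cases}
\end{equation}

\emph{Invertibility.} We claim that ${\bf I}+T$ has a uniformly bounded inverse on $\Cz^\alpha$. For $\epsilon$ below some $\epsilon_0$, this follows from \eqref{eq:T} and a Neumann series. Suppose that $\epsilon\ge\epsilon_0$ and $({\bf I}+T)g=f$. Then $v=\Lb g$ satisfies $\Lambda v=f$. The energy identity and the Sobolev and trace inequalities give $\norm{v}_{L^2}\lesssim\norm f_{L^2}$, so $\norm{P_Ng}_{L^\infty}\le C_N\norm f_{\Cz^\alpha}$ for each $N$. With $\gamma'=\min\{\beta,\alpha+1\}$, \eqref{eq:T} also gives
\[
N^\alpha\norm{P_Ng}_{L^\infty}\le\norm f_{\Cz^\alpha}+CN^{\alpha-\gamma'}\norm g_{\Cz^\alpha}\,.
\]
Using the second bound for large $N$ and the first otherwise, we get $\norm g_{\Cz^\alpha}\lesssim\norm f_{\Cz^\alpha}$. Since $T$ is compact on $\Cz^\alpha$, the claim follows. By \eqref{eq:mult}, $\Le=\Lb({\bf I}+T)^{-1}$ is an isomorphism from $\Cz^\alpha$ to $\Cz^{1+\alpha}$, and $\norm{\Lam\Le f}_{\Cz^\alpha}\lesssim\norm f_{\Cz^\alpha}$.

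\emph{The NtD remainder.} We have $\Rn=-\Lb\Rd\Le$. Lemma \ref{lem:A} and \eqref{eq:mult} therefore give
\begin{equation}\label{eq:RnN}
\norm{P_N\Rn f}_{L^\infty}\lesssim\frac{B_N}{1+\epsilon N}\norm f_{\Cz^\alpha}\lesssim\Big(\frac{N^{-2-\alpha}}{1+\epsilon N}+\epsilon\lge\,N^{-1-\beta}\Big)\norm f_{\Cz^\alpha}\,.
\end{equation}
Multiplying by $N^{1+\gamma}$ proves \eqref{eq:main2}. Lemma \ref{lem:B} now reads
\begin{equation}\label{eq:EN}
\norm{P_N(\Rn-\mc K)f}_{L^\infty}\lesssim\epsilon^2\ell(\epsilon N)^2N^{-\alpha}\norm f_{\Cz^\alpha}\,,\qquad N\le1/\epsilon\,.
\end{equation}
The operator $\mc K$ does not depend on $\epsilon$. For a given $N$ we may thus apply \eqref{eq:RnN} and \eqref{eq:EN} to the filament of radius $\min\{1/N,r_*/8\}$, which gives $\norm{P_N\mc Kf}_{L^\infty}\lesssim N^{-2-\alpha}\norm f_{\Cz^\alpha}$.

For $N\le1/\epsilon$ we have $N^{\sigma-\alpha}\ell(\epsilon N)^2\lesssim\epsilon^{\alpha-\sigma}$, since $\sigma>\alpha$. For $N>1/\epsilon$ we bound $\Rn$ and $\mc K$ separately and use
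\[
N^{\sigma-2-\alpha}+\epsilon\lge\,N^{\sigma-1-\beta}\le\epsilon^{2+\alpha-\sigma}+\epsilon^{2+\beta-\sigma}\lge\lesssim\epsilon^{2+\alpha-\sigma}\,.
\]
This proves \eqref{eq:main3}.

\emph{The DtN remainder.} Let $\norm v_{\Cz^{1+\alpha}}=1$, and split $v=v^\flat+v^\sharp$ with $v^\flat=\sum_{N\le1/\epsilon}P_Nv$. Choose $\alpha'$ with $\alpha<\alpha'<\min\{\beta,\alpha+1\}$. By \eqref{eq:mult} and \eqref{eq:logs},
\[
\norm{\Lam v^\flat}_{\Cz^{\alpha'}}\lesssim\lge^{-1}\,,\qquad \norm{\Lam v^\sharp}_{\Cz^\alpha}\lesssim\epsilon\,.
\]
Now $\Rd v=T\Lam v^\flat+T\Lam v^\sharp$. We apply \eqref{eq:T} with exponent $\alpha'$ to the first term, noting that $\gamma<\alpha'+2$, and with exponent $\alpha$ to the second. This gives $\norm{\Rd v}_{\Cz^\gamma}\lesssim\lge^{-2}+\epsilon$, which proves \eqref{eq:main1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Any operator $S$ satisfies $\abs{\langle Se_\xi,e_\xi\rangle}\lesssim\xi^{a-b}\norm S_{\Cz^a\to\Cz^b}$ for $\xi>0$. By Lemma \ref{lem:K}, $\abs{\langle\mc Ke_\xi,e_\xi\rangle}\ge\frac14\xi^{-2}$ for all large $\xi$.

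(1) First fix one such $\xi$. By \eqref{eq:main3}, $\langle\Rn e_\xi,e_\xi\rangle\to\langle\mc Ke_\xi,e_\xi\rangle\neq0$ as $\epsilon\to0$. This gives the lower bound in \eqref{eq:main2} for $\gamma\le\alpha+1$. Next, we have
\begin{equation}\label{eq:conj}
\Rd=-\Lam\,\Rn\,\Lambda\,,
\end{equation}
so $\langle\Rd e_\xi,e_\xi\rangle=-\lambda(\xi)^2\langle\Rn({\bf I}+T)e_\xi,e_\xi\rangle$. Since $\lambda(\xi)\lge\to2\pi$ and $T\to0$, we find that $\lge^2\langle\Rd e_\xi,e_\xi\rangle\to-4\pi^2\langle\mc Ke_\xi,e_\xi\rangle$. This gives the lower bound in \eqref{eq:main1}.

Now let $M$ be large and take $\epsilon\xi\in[1/M,2/M]$. By \eqref{eq:EN},
\[
\abs{\langle(\Rn-\mc K)e_\xi,e_\xi\rangle}\le CM^{-2}(\log M)^2\,\xi^{-2}\,.
\]
For a suitable fixed $M$ and small $\epsilon$, it follows that $\abs{\langle\Rn e_\xi,e_\xi\rangle}\ge\frac18\xi^{-2}$. Hence the norm in \eqref{eq:main2} is $\gtrsim\epsilon^{1+\alpha-\gamma}$.

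Finally take $\epsilon\xi\in[M,2M]$. By \eqref{eq:RnN},
\[
\abs{\langle\Rn e_\xi,e_\xi\rangle}\le CM^{-1}\xi^{-2}\big(1+M^2\lge\,\xi^{\alpha-\beta}\big)\,.
\]
For a suitable fixed $M$ and small $\epsilon$, it follows that $\abs{\langle(\Rn-\mc K)e_\xi,e_\xi\rangle}\ge\frac18\xi^{-2}$. This gives the lower bound in \eqref{eq:main3}.

(2) and (3). By \eqref{eq:conj} and the invertibility of $\Lambda$ and $\Lam$, the operator $\Rn:\Cz^\alpha\to\Cz^{1+\gamma}$ is bounded exactly when $\Rd:\Cz^{1+\alpha}\to\Cz^\gamma$ is. In that case $\abs{\langle\Rd e_\xi,e_\xi\rangle}=O(\xi^{1+\alpha-\gamma})$ as $\xi\to\infty$, and $\Lambda[1]=\lambda(0)+\Rd[1]\in\Cz^\gamma$. Lemmas \ref{lem:high} and \ref{lem:convex} give (2) and (3), respectively.
\end{proof}

Section \ref{sec:straight} collects facts about the straight filament, and section \ref{sec:ext} bounds the harmonic extension uniformly in $\epsilon$. We prove Lemma \ref{lem:A} in section \ref{sec:rem}, Lemmas \ref{lem:B} and \ref{lem:K} in section \ref{sec:limit}, and Lemmas \ref{lem:high} and \ref{lem:convex} in section \ref{sec:lower}.

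\section{Estimates in the straight setting}\label{sec:straight}

\subsection{Multiplier estimates}
Let $\mc O_N=\{\xi\in\mathbb C: N/4<\abs\xi<4N,\ \abs{\arg\xi}<\pi/4\}$. Suppose that $b$ is holomorphic on $\mc O_N$ and bounded by $B$. For fixed $\varphi_1\in C_c^\infty(\frac14,4)$, Cauchy's estimates and integration by parts give
\begin{equation}\label{eq:kernel}
\Big|\int_0^\infty\varphi_1(\xi/N)\,b(\xi)e^{i\xi x}\,d\xi\Big|\le C_jBN(1+N\abs x)^{-j}\qquad\text{for all }j\ge0\,.
\end{equation}
In particular, $\norm{b(\abs D)P_Ng}_{L^\infty}\lesssim B\norm{P_Ng}_{L^\infty}$ for $N\ge2$.

In the sector $\abs{\arg z}\le\pi/4$, the functions $K_0$ and $K_1$ have no zeros, and \cite[Chapter 10]{DLMF} gives
\begin{equation}\label{eq:bessel}
\begin{gathered}
\abs{K_0(z)}\asymp\ell(\abs z)(1+\abs z)^{-1/2}e^{-\Re z}\,,\qquad \abs{zK_1(z)}\asymp(1+\abs z)^{1/2}e^{-\Re z}\,,\\
\abs{1-zK_1(z)}\lesssim\abs z^2\ell(\abs z)\quad(\abs z\le4)\,,\qquad
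\frac{K_1(z)}{K_0(z)}=1+\frac1{2z}-\frac1{8z^2}+O(\abs z^{-3})\quad(\abs z\ge\tfrac14)\,.
\end{gathered}
\end{equation}
Hence $\abs{\lambda(\xi)}\asymp\lambda_N$ on $\mc O_N$. Together with $\lambda(0)\asymp\lambda_1$, this proves \eqref{eq:mult}.

The straight harmonic extension of $e_\xi$ is $\Phi_{\abs\xi}(r)e_\xi(s)$, where
\[
\Phi_\xi(r)=\frac{K_0(\xi r)}{K_0(\xi\epsilon)}\,,\qquad \Phi_0(r)=\frac{\log(c_0/r)}{\log(c_0/\epsilon)}\,,\qquad -2\pi\epsilon\,\p_r\Phi_\xi(\epsilon)=\lambda(\xi)\,.
\]
Using \eqref{eq:bessel} and $1+Nr\le(1+N\epsilon)(1+Nt)$, we obtain, for $\xi\in\mc O_N$,
\begin{equation}\label{eq:Phi}
\abs{\Phi_\xi}\lesssim e^{-t\Re\xi}\,,\qquad r\big(\abs{\xi\Phi_\xi}+\abs{\p_r\Phi_\xi}\big)\lesssim\lambda_Ne^{-cNt}\,.
\end{equation}

\subsection{A profile adapted to the curvature}
Define $\nu=\nu(r,\xi)$ by $\p_r\Phi_\xi=-(\xi+\nu/r)\Phi_\xi$. Then $\lambda(\xi)=2\pi(\epsilon\xi+\nu(\epsilon,\xi))$. Bessel's equation becomes
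\begin{equation}\label{eq:riccati}
\xi+\p_r\nu=2\xi\nu+\nu^2/r\,.
\end{equation}
Set $\omega=\p_r(r\nu)-\nu^2$, which equals $\nu+\xi r(2\nu-1)$ by \eqref{eq:riccati}. By \eqref{eq:bessel},
\begin{equation}\label{eq:nu}
\nu=\tfrac12+O(\abs{\xi r}^{-1})\,,\qquad \omega=\tfrac14+O(\abs{\xi r}^{-1})\qquad\text{for }\abs{\xi r}\ge\tfrac14\,.
\end{equation}
For a real number $k$ with $\abs k\le\max\kappa$, and for $\epsilon\le r<r_*$, define
\begin{equation}\label{eq:G}
h_0=1-rk\,,\qquad Y=\xi\int_\epsilon^r\Big(\frac1{h_0}-1\Big)dr'=\xi k\int_\epsilon^r\frac{r'}{h_0}\,dr'\,,\qquad G=\Phi_\xi e^{-Y}\,.
\end{equation}
Then $\abs G\lesssim e^{-\frac23t\Re\xi}$ and $rh_0\p_rG=-(r\xi+h_0\nu)G$. Differentiating once more and using \eqref{eq:riccati}, we find
\begin{equation}\label{eq:Gode}
\p_r(rh_0\p_rG)-r\xi^2h_0^{-1}G=\big(2\xi\nu-\xi-h_0(\p_r\nu-\nu^2/r)+k\nu\big)G=k\,\omega\,G\,.
\end{equation}
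The point of this choice is that the error $k\omega$ is linear in $k$ and stays bounded as $\xi\to\infty$.

\subsection{Products}
Let $\Pt_N=\sum_{N/4\le M\le4N}P_M$. Given $a\in\Cz^\beta(\R)$, let $a_{\rm hi}=\sum_{M>N/16}P_Ma$, so that $\norm{a_{\rm hi}}_{L^\infty}\lesssim N^{-\beta}\norm a_{\Cz^\beta}$. Let $g\in L^\infty(\R)$, and let $\psi\in L^1(\R)$ have spectrum in $N/2\le\abs\xi\le2N$. The spectrum of $(a-a_{\rm hi})({\bf I}-\Pt_N)g$ avoids this set, so
\begin{equation}\label{eq:para}
\int ag\psi\,ds=\int a\,(\Pt_Ng)\,\psi\,ds+\int a_{\rm hi}\,\big(({\bf I}-\Pt_N)g\big)\,\psi\,ds\,.
\end{equation}
It follows that for all $N\ge1$,
\begin{equation}\label{eq:prod}
\norm{P_N(ag)}_{L^\infty}\lesssim\norm a_{L^\infty}\|\Pt_Ng\|_{L^\infty}+N^{-\beta}\norm a_{\Cz^\beta}\norm g_{L^\infty}\,.
\end{equation}

\section{Bounds for the harmonic extension}\label{sec:ext}
In sections \ref{sec:ext} and \ref{sec:rem}, and in the proof of Lemma \ref{lem:B}, we take $v\in\Cz^{1+\alpha}(\T)$ real with $\norm{\Lam v}_{\Cz^\alpha}=1$. Let $u$ be its harmonic extension to $\Omega_\epsilon$, and let $\ub=\Phi_{\abs D}(r)v$ be its straight extension.

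A small constant $\rho_0\le r_*/2$ will be fixed below. Put $\rho=\rho_0$ if $\epsilon\le\rho_0/2$, and $\rho=r_*/2$ otherwise, so that $\rho\ge2\epsilon$ in both cases. Let $\chi(r)$ be a smooth cutoff equal to $1$ for $r\le\rho$ and to $0$ for $r\ge3\rho/2$. On $\mc U=\R\times\{\abs y\ge\epsilon\}$, define
\[
U=\chi u\,,\qquad g=\div(A\nabla U)=2h\nabla_y\chi\cdot\nabla_yu+u\div_y(h\nabla_y\chi)\,.
\]

\begin{lemma}[Uniform gradient bounds]\label{lem:ext}
The function $g$ is bounded by a constant and vanishes for $r\le\rho$. For all dyadic $N\ge1$,
\begin{equation}\label{eq:ext}
\abs{r\nabla P_NU}\lesssim N^{-\alpha}\,,\qquad \abs{\nabla P_NU^\perp}\lesssim N^{-\alpha}\ell(Nr)\,.
\end{equation}
In particular, $\abs{r\nabla U}\lesssim1$ and $\abs{\nabla U^\perp}\lesssim\ell(r)$.
\end{lemma}

\begin{proof}
If $\epsilon>\rho_0/2$, then $r\asymp1$ on the support of $U$, and $\norm v_{\Cz^{1+\alpha}}\lesssim1$. The maximum principle and the classical Schauder estimates bound $U$ in $C^{1+a}$ by $\norm v_{C^{1+a}}$ for each noninteger $a\in(0,\beta)$. Interpolation covers integer $a$, and the lemma follows. From now on, let $\epsilon\le\rho_0/2$ and $\rho=\rho_0$.

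Let $\delta=\frac12\min\{\alpha,1\}$ and $d_N=\min\{r,1/N\}$. On $\mc U$ we use the norms
\[
\norm V_N=\sup\abs V+\sup_{p\ne p'}\min\{d_N(p),d_N(p')\}^\delta\,\frac{\abs{V(p)-V(p')}}{\abs{p-p'}^\delta}\,.
\]
They are algebra norms, they are invariant under translation in $s$, and $\norm V_N\le\norm V_M\le(N/M)^\delta\norm V_N$ for $M\le N$.

We will use the local Schauder estimate \cite[Theorem 8.32, Corollary 8.36]{GT} in the following scaled form. Suppose that $\div(A'\nabla z)=\div F+q$ in $\mc U$, where $A'$ is $A$ or ${\bf I}$, and that $z=0$ at $r=\epsilon$. Then near any point $p$, the $C^{0,\delta}$ norm of $\nabla z$, scaled at length $d=d_N(p)$, is at most
\begin{equation}\label{eq:schauder}
C\Big(d^{-1}\sup_{\mc U\cap B(p,d/8)}\abs z+\norm F_N+d\norm q_{L^\infty}\Big)\,.
\end{equation}
The constant is uniform, because this ball meets the cylinder $r=\epsilon$ only if $d\le2\epsilon$.

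\emph{Step 1: a bound without frequency localization.} By \eqref{eq:kernel}, \eqref{eq:Phi} and Bessel's equation,
\begin{equation}\label{eq:ubar}
\norm{r\nabla P_N(\chi\ub)}_N\lesssim N^{-\alpha}\,,\qquad\text{and hence}\qquad\norm{r\nabla(\chi\ub)}_1\lesssim\sum_NN^{\delta-\alpha}\lesssim1\,.
\end{equation}
Set $\overline F=(A-{\bf I})\nabla(\chi\ub)$ and $\overline g=\Delta(\chi\ub)$. Then $\|\overline F\|_1\lesssim1$ and $\norm{P_N\overline g}_{L^\infty}\lesssim N^{-\alpha}$. The function $u-\chi\ub$ is well defined on $\Omega_\epsilon$, vanishes on $\Gamma_\epsilon$, and satisfies
\[
-\Delta_{\bx}(u-\chi\ub)=\div_{\bx}\big(h^{-1}D\Psi\,\overline F\big)+h^{-1}\overline g\,.
\]
Extend the field $h^{-1}D\Psi\,\overline F$ and the function $h^{-1}\overline g$ by zero to $\R^3$. They are bounded and supported in a set of bounded diameter. The Newtonian potential of the right hand side is thus continuous and $O(1)$. Its difference from $u-\chi\ub$ is harmonic in $\Omega_\epsilon$ and decays at infinity. The maximum principle gives $\abs{u-\chi\ub}\lesssim1$.

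In particular $u$ is bounded for $r\ge3\rho/4$, and so are its Euclidean derivatives for $r\ge\rho$. As $\Psi$ is $\Cz^{1+\beta}$ in $s$, we obtain $\norm{P_Ng}_{L^\infty}\lesssim N^{-\beta}$. The function $z=\chi(u-\ub)$ is bounded, vanishes at $r=\epsilon$, and solves $\div(A\nabla z)=-\div\overline F+g-\overline g$. By \eqref{eq:schauder} with $N=1$,
\begin{equation}\label{eq:step1}
\norm z_{L^\infty}+\norm{r\nabla z}_1+\norm{r\nabla U}_1\lesssim1\,.
\end{equation}

\emph{Step 2: the first bound in \eqref{eq:ext}.} In this step, $C_0$ denotes constants which do not depend on $\rho$. Let $F=(A-{\bf I})\nabla U$ and $q=g-\overline g$, and let a subscript $N$ denote the result of applying $P_N$. Then
\begin{equation}\label{eq:zN}
\Delta z_N=-\div F_N+q_N\ \text{ in }\mc U\,,\qquad z_N=0\ \text{ at }r=\epsilon\,,\qquad \norm{q_N}_{L^\infty}\lesssim N^{-\alpha}\,.
\end{equation}
Let $N\ge2$ and extend $F_N$ and $q_N$ by zero to $\R^3$. On functions with $s$-spectrum in $N/2\le\abs\xi\le2N$, the operator $(-\Delta)^{-1}$ is convolution with $N\mc G_1(N\,\cdot)$. Here $\mc G_1$ is the inverse Fourier transform in $\xi$ of $\frac1{2\pi}K_0(\abs\xi r)$ times a fixed annular cutoff, so $\mc G_1,\nabla\mc G_1\in L^1(\R^3)$. This produces a continuous solution of the differential equation in \eqref{eq:zN} which tends to zero uniformly as $r\to\infty$. Its difference from $z_N$ is bounded and harmonic in $\mc U$. The maximum principle, applied on $\epsilon<r<R$ with $R\to\infty$, gives
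\begin{equation}\label{eq:zsup}
\norm{z_N}_{L^\infty}\le C_0\big(N^{-1}\norm{F_N}_{L^\infty}+N^{-2}\norm{q_N}_{L^\infty}\big)\,.
\end{equation}
Put $c_N=\norm{r\nabla z_N}_N$. On the support of $z$ we have $r/d_N\le1+2N\rho$. So \eqref{eq:schauder} and \eqref{eq:zsup} give
\[
c_N\le C_0(\rho+N^{-1})\norm{F_N}_N+CN^{-\alpha}\,.
\]
Write $F=a\,r\nabla U$ with $a=(A-{\bf I})/r=\hk\diag(h^{-1},-1,-1)$, cut off at the fixed scale $r_*$. Then $\norm a_N\le C_0$ and $\norm{a_{\rm hi}}_N\lesssim N^{-\beta}$, since $\delta<\beta$. By \eqref{eq:para}, \eqref{eq:ubar} and \eqref{eq:step1},
\begin{equation}\label{eq:FN}
\norm{F_N}_N\le C_0\max_{N/4\le M\le4N}c_M+CN^{-\alpha}\,.
\end{equation}
We now fix $\rho_0$ so small that, for $N\ge1/\rho_0$,
\[
c_N\le\tfrac12\,4^{-\alpha}\max_{N/4\le M\le4N}c_M+CN^{-\alpha}\,.
\]
By \eqref{eq:step1} the $c_N$ are bounded. Hence $S=\sup_N\min\{N,N'\}^\alpha c_N$ is finite for each $N'$, and $S\le\frac12S+C$. Letting $N'\to\infty$ gives $c_N\lesssim N^{-\alpha}$. With \eqref{eq:ubar}, this proves the first bound in \eqref{eq:ext}. By \eqref{eq:step1}, \eqref{eq:zsup} and \eqref{eq:FN}, we also have
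\begin{equation}\label{eq:step2}
N\norm{z_N}_{L^\infty}+\norm{F_N}_N\lesssim N^{-\alpha}\,,\qquad N\ge1\,.
\end{equation}

\emph{Step 3: the second bound in \eqref{eq:ext}.} Note that $U^\perp=z^\perp$. Extending the data by zero, let
\[
\zeta=(N^2-\Delta)^{-1}\big(N^2z_N+\div F_N-q_N\big)\quad\text{on }\R^3\,.
\]
The kernel of $(N^2-\Delta)^{-1}$ is $e^{-N\abs p}/(4\pi\abs p)$. So \eqref{eq:step2} gives the log-Lipschitz bound
\[
\abs{\zeta(p)-\zeta(p')}\lesssim N^{-\alpha}\abs{p-p'}\,\ell(N\abs{p-p'})\,,
\]
and hence $\abs{\zeta^\perp}\lesssim N^{-\alpha}r\ell(Nr)$. The bounded function $z_N^\perp-\zeta^\perp$ is annihilated by $N^2-\Delta$ in $\mc U$, and it is $O(N^{-\alpha}\epsilon\,\ell(N\epsilon))$ at $r=\epsilon$. Since $r\ell(Nr)$ increases with $r$, the maximum principle gives $\abs{z_N^\perp}\lesssim N^{-\alpha}r\ell(Nr)$. Combining this with \eqref{eq:step2}, we get
\[
\abs{z_N^\perp}\lesssim N^{-\alpha}d_N\,\ell(Nr)\,.
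\]
Subtracting from \eqref{eq:zN} the average of its rotations about the axis gives an equation of the same form for $z_N^\perp$, with the same bounds on the data. Applying \eqref{eq:schauder} to this equation completes the proof.
\end{proof}

\section{Mapping properties of the remainder}\label{sec:rem}
Here we prove Lemma \ref{lem:A}. Fix $s_0\in\R$ and write $x=s-s_0$. Let $N\ge2$, and let $\psi$ be the kernel of $P_N$. Suppose that $\phi(s,y)$ equals $\psi(x)$ at $r=\epsilon$ and decays rapidly in $x$. Green's identity gives
\begin{equation}\label{eq:weak}
P_N\Lambda v(s_0)=\int_{\mc U}A\nabla U\cdot\nabla\phi+\int_{\mc U}g\phi\,.
\end{equation}
We choose $\phi$ differently for $N\le1/\epsilon$ and for $N>1/\epsilon$.

\subsection{Low frequencies}
Let $2\le N\le1/\epsilon$, so that $\lambda_N\asymp1/\ell(\epsilon N)$. Take $\phi=\Phi_{\abs D}(r)\psi$, which is harmonic and independent of $\theta$. Then $\int\nabla U\cdot\nabla\phi=P_N\Lam v(s_0)$, and therefore
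\begin{equation}\label{eq:low}
P_N\Rd v(s_0)=\int_{\mc U}(A-{\bf I})\nabla U\cdot\nabla\phi+\int_{\mc U}g\phi\,.
\end{equation}
By \eqref{eq:kernel} and \eqref{eq:Phi}, the $L^1(ds)$ norms of $N\phi$ and $\nabla\phi$ are $O(\lambda_Nr^{-1}e^{-cNt})$. Since $t\ge\rho/2$ on the support of $g$, the last term in \eqref{eq:low} is $O(\lambda_Ne^{-cN})$.

In the other term, split $U=U^\circ+U^\perp$. For $U^\circ$, integration in $\theta$ replaces $A-{\bf I}$ by its mean. We apply \eqref{eq:para} for each $y$, and use \eqref{eq:Amean} and Lemma \ref{lem:ext}. The term is then bounded by a constant times
\[
\int_\epsilon^\infty\Big(r^2\,\frac{N^{-\alpha}}r+r\big(N^{-\alpha}\ell(Nr)+N^{-\beta}\ell(r)\big)\Big)\frac{\lambda_N}re^{-cNt}\,r\,dr\lesssim\lambda_NN^{-2-\alpha}\,,
\]
where we used \eqref{eq:logs} and $\epsilon N\le1$. This is the required bound.

For $N=1$, the identity \eqref{eq:low} holds with $\phi=\Phi_0$ and the integrals taken over one period. We have $\abs{(A-{\bf I})\nabla U}\lesssim1$ and $\abs{\nabla\Phi_0}\lesssim\lambda_1/r$, and $\abs{\Phi_0}\lesssim\lambda_1$ on the support of $g$. Hence $\abs{P_1\Rd v}\lesssim\lambda_1$, as required.

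\subsection{High frequencies: the test function}
Let $N>1/\epsilon$. We must show that $\abs{P_N\Rd v(s_0)}\lesssim B_N$. Let $\mu=\min\{\beta-\alpha,2\}$, so that $\mu<\beta$ and $\epsilon^2N^{-\mu-\alpha}\lesssim B_N$. Put $k=\hk(s_0,\theta)$. Put $k'=\p_s\hk(s_0,\theta)$ if $\mu>1$, and $k'=0$ otherwise. Both $k$ and $k'$ are linear combinations of $\cos\theta$ and $\sin\theta$, and $\hk=k+k'x+O(\abs x^\mu)$ for all $x$. With $h_0=1-rk$, define
\[
h^\sharp=h_0-rk'x\,,\qquad j^\sharp=h_0^{-1}+rk'x\,h_0^{-2}\,,\qquad A^\sharp=\diag(j^\sharp,h^\sharp,h^\sharp)\,.
\]
The difference $h-h^\sharp$ is $O(r\abs x^\mu)$ and has mean zero in $\theta$. Also,
\[
h^{-1}-j^\sharp=h_0^{-2}(h^\sharp-h)+\frac{(h_0-h)^2}{h_0^2h}=(h^\sharp-h)+O(r^2\abs x^\mu)\,.
\]
It follows that
\begin{equation}\label{eq:Asharp}
|A-A^\sharp|\lesssim r\abs x^\mu\,,\qquad |(A-A^\sharp)^\circ|\lesssim r^2\abs x^\mu\,.
\end{equation}

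With $G$ as in \eqref{eq:G}, we define, for $\epsilon\le r<r_*$,
\begin{gather*}
m=\int_\epsilon^r\frac{r'}{h_0^2}\,dr'\,,\qquad Q=xm+i\int_\epsilon^r\frac m{h_0}\,dr'\,,\qquad E=e^{i\xi x}G\,,\\
\phi_\xi=(1-\xi k'Q)E\,,\qquad \phi=\frac1\pi\Re\int_0^\infty\varphi(\xi/N)\,\phi_\xi\,d\xi\,.
\end{gather*}
Then $\phi=\psi(x)$ at $r=\epsilon$. Since $e^{-i\xi x}\phi_\xi$ is a polynomial in $x$, the $s$-spectrum of $\phi$ lies in $N/2\le\abs\xi\le2N$.

We write $O_N(B)$ for a polynomial in $Nx$ of bounded degree whose coefficients are holomorphic in $\xi\in\mc O_N$ and bounded by $CBe^{-cNt}$. By \eqref{eq:kernel},
\begin{equation}\label{eq:ON}
\Big|\int_0^\infty\varphi(\xi/N)e^{i\xi x}O_N(B)\,d\xi\Big|\lesssim BN(1+N\abs x)^{-4}e^{-cNt}\,.
\end{equation}
Powers of $Nt$ and of $r/\epsilon\le1+Nt$ are absorbed by decreasing $c$. We have $\abs Y\lesssim Ntr$ and $m\lesssim tr$. Hence $\xi QG=O_N(\epsilon/N)$, and since $1/N<\epsilon$,
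\begin{equation}\label{eq:phiexp}
\phi_\xi=e^{i\xi x}\Big[\Phi_\xi\Big(1-\tfrac12\xi k(r^2-\epsilon^2)\Big)+O_N(\epsilon^2)\Big]\,.
\end{equation}
These bounds may be differentiated twice. A derivative in $\theta$ costs a constant, and a derivative in $s$ or $r$ costs a factor $N$. In particular,
\begin{equation}\label{eq:gradphi}
\nabla\phi_\xi=e^{i\xi x}O_N(N)\,,\qquad \nabla\phi_\xi^\perp=e^{i\xi x}O_N(\epsilon N)\,.
\end{equation}

\begin{lemma}[Flux and residual of the test function]\label{lem:test}
We have
\begin{align}
-\int_0^{2\pi}\epsilon h^\sharp\p_r\phi_\xi\big|_{r=\epsilon}\,d\theta&=e^{i\xi x}\big[\lambda(\xi)+O_N(\epsilon^3/N)\big]\,,\label{eq:flux}\\
r\div(A^\sharp\nabla\phi_\xi)&=e^{i\xi x}\big[k\,Z+O_N(\epsilon)\big]\,,\label{eq:resid}
\end{align}
where $Z=O_N(1)$ does not depend on $\theta$.
\end{lemma}

\begin{proof}
At $r=\epsilon$ we have $Q=0$ and $\p_rQ=\epsilon x/h_0^2$. Therefore
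\[
-\epsilon h^\sharp\p_r\phi_\xi=\epsilon(h_0-\epsilon k'x)\Big(\frac\xi{h_0}+\frac\nu\epsilon+\frac{\epsilon\xi k'x}{h_0^2}\Big)e^{i\xi x}=\Big(\epsilon\xi+\nu h^\sharp-\frac{\epsilon^3\xi k'^2x^2}{h_0^2}\Big)e^{i\xi x}\,.
\]
Since $h^\sharp$ has mean $1$ in $\theta$, this gives \eqref{eq:flux}.

Next, write $r\div(A^\sharp\nabla)=\mc P_0+k'\mc P_1+r^{-1}\p_\theta h^\sharp\p_\theta$, where
\[
\mc P_0=rh_0^{-1}\p_s^2+\p_r\,rh_0\,\p_r\,,\qquad \mc P_1=r^2h_0^{-2}\,\p_s\,x\,\p_s-x\,\p_r\,r^2\p_r\,.
\]
By \eqref{eq:Gode}, $\mc P_0E=k\omega E$. Let $J=\p_r(r^2/h_0)-2\xi r^2/h_0^2-2\nu r/h_0$. Using $\p_rE=-(\xi/h_0+\nu/r)E$, $\p_sQ=m$ and $rh_0\p_rQ=xr^2/h_0+irm$, we compute
\begin{align*}
\mc P_1E&=\big[i\xi r^2/h_0^2+\xi xJ+x\omega\big]E\,,\\
\mc P_0(QE)&=\big[ir^2/h_0^2+xJ+i(1-2\nu)m+k\omega Q\big]E\,.
\end{align*}
The first two terms of each line cancel in $\mc P_1E-\xi\mc P_0(QE)$. Thus
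\[
(\mc P_0+k'\mc P_1)\phi_\xi=k\omega E+k'\big[x\omega-i\xi(1-2\nu)m-\xi k\omega Q\big]E-\xi k'^2\mc P_1(QE)\,.
\]
By \eqref{eq:nu}, the middle term is $e^{i\xi x}O_N(1/N)$. The operator $\mc P_1$ costs a factor $\epsilon^2N$, so the last term is $e^{i\xi x}O_N(\epsilon^3)$. Also $E=e^{i\xi x}[\Phi_\xi+O_N(\epsilon)]$.

Finally, $\p_\theta^2k=-k$ and $h^\sharp=1-r(k+k'x)$. So \eqref{eq:phiexp} gives
\[
r^{-1}\p_\theta(h^\sharp\p_\theta\phi_\xi)=e^{i\xi x}\Big[k\,\frac{\xi(r^2-\epsilon^2)}{2r}\,\Phi_\xi+O_N(\epsilon)\Big]\,.
\]
This proves \eqref{eq:resid} with $Z=\big(\omega+\xi(r^2-\epsilon^2)/(2r)\big)\Phi_\xi$.
\end{proof}

\subsection{High frequencies: the estimate}
The term $\int g\phi$ in \eqref{eq:weak} is $O(e^{-cN})$. Let $\widetilde U=\Pt_NU$. By \eqref{eq:para},
\begin{equation}\label{eq:three}
\int A\nabla U\cdot\nabla\phi=\int A_{\rm hi}\nabla(U-\widetilde U)\cdot\nabla\phi+\int(A-A^\sharp)\nabla\widetilde U\cdot\nabla\phi+\int A^\sharp\nabla\widetilde U\cdot\nabla\phi\,.
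\end{equation}

The first two terms on the right have a common form. Let $\mc B=\diag(\mc B_1,\mc B_2,\mc B_2)$ satisfy $\abs{\mc B}\le rb(x)$ and $\abs{\mc B^\circ}\le r^2b(x)$. Let $V$ be supported in $r\le3\rho/2$, with $\abs{r\nabla V}+\abs{\nabla V^\perp}\le M$. Write
\[
\mc B\nabla V\cdot\nabla\phi=\mc B\nabla V^\circ\cdot\nabla\phi^\circ+\mc B\nabla V^\perp\cdot\nabla\phi^\circ+\mc B\nabla V\cdot\nabla\phi^\perp\,.
\]
In the first summand, integration in $\theta$ replaces $\mc B$ by $\mc B^\circ$. After this replacement, \eqref{eq:ON} and \eqref{eq:gradphi} bound each summand by $Crb(x)MN^2(1+N\abs x)^{-4}e^{-cNt}$. Since $\int_\epsilon^\infty r^2Ne^{-cNt}dr\lesssim\epsilon^2$, we get
\[
\Big|\int\mc B\nabla V\cdot\nabla\phi\Big|\lesssim\epsilon^2M\int_\R b(x)N(1+N\abs x)^{-4}\,dx\,.
\]
For the first term in \eqref{eq:three}, \eqref{eq:Amean} and Lemma \ref{lem:ext} allow $b=CN^{-\beta}$ and $M=C\lge$. For the second, \eqref{eq:Asharp} and Lemma \ref{lem:ext} allow $b=C\abs x^\mu$ and $M=CN^{-\alpha}$. The two terms are thus $O(\epsilon^2\lge N^{-\beta})$ and $O(\epsilon^2N^{-\mu-\alpha})$, and both are $O(B_N)$.

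In the third term of \eqref{eq:three} we integrate by parts:
\[
\int A^\sharp\nabla\widetilde U\cdot\nabla\phi=-\int_\R\Pt_Nv\int_0^{2\pi}\epsilon h^\sharp\p_r\phi\big|_{r=\epsilon}\,d\theta\,ds-\iiint\widetilde U\,r\div(A^\sharp\nabla\phi)\,ds\,dr\,d\theta\,.
\]
By Lemma \ref{lem:ext} and Bernstein's inequality in $s$,
\[
|\widetilde U|\lesssim\epsilon^{-1}N^{-1-\alpha}\,,\qquad |\widetilde U^\perp|\lesssim N^{-1-\alpha}\,.
\]
By \eqref{eq:flux} and \eqref{eq:ON}, the boundary term equals $P_N\Lam v(s_0)+O(\epsilon^2N^{-2-\alpha})$. In the volume term we use \eqref{eq:resid}. As $k$ has mean zero in $\theta$, the term $kZ$ pairs only with $\widetilde U^\perp$. So the volume term is bounded by a constant times
\[
\big(N^{-1-\alpha}+\epsilon\cdot\epsilon^{-1}N^{-1-\alpha}\big)\int_0^\infty e^{-cNt}\,dt\lesssim N^{-2-\alpha}\,.
\]
Altogether $\abs{P_N\Rd v(s_0)}\lesssim B_N$, which completes the proof of Lemma \ref{lem:A}. \qed

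\section{The limit operator}\label{sec:limit}
To prove Lemma \ref{lem:B}, we evaluate Green's representation formula on the centerline, where it gives zero. This is the null-field identity of scattering theory \cite{Waterman}.

\subsection{Expansion of the kernel}
For $\abs x\le\frac12$ and $0<r\le r_*/4$, let $R=(x^2+r^2)^{1/2}$. Define
\[
\mc G=\frac1{4\pi\abs{\X(s)-\Psi(s+x,y)}}\,,\qquad \overline{\mc G}=\frac1{4\pi}\Big[\frac1R+\sum_{n\ne0}\Big(\frac1{\sqrt{(x+n)^2+r^2}}-\frac1{\abs n}\Big)\Big]\,,\qquad H=\mc G-\overline{\mc G}\,.
\]
At $y=0$, $H$ reduces to the kernel $H_0$ in \eqref{eq:K}. The Fourier coefficients of $\overline{\mc G}$ in $x$ are $\frac1{2\pi}K_0(\abs\xi r)$ for $\xi\ne0$ and $\frac1{2\pi}\log(c_0/r)$ for $\xi=0$. This is the reason for our choice of $c_0$.

Let $\mc A$ be the class of functions $a(s,x)$ such that, uniformly in any parameters,
\[
\sup_{0<\abs x\le1/2}\big(\norm{a(\cdot,x)}_{\Cz^\beta}+\norm{x\p_xa(\cdot,x)}_{L^\infty}\big)\lesssim1\,.
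\]
It is closed under products and under composition with smooth functions. It contains $\abs x/R$ and $r/R$.

\begin{lemma}[Kernel expansion]\label{lem:kernel}
There are vectors $a_1,a_3\in\mc A$, independent of $\theta$, and scalars $a_2,a_4\in\mc A$ such that
\[
H-H_0=R^{-1}(y\cdot a_1+r^2a_2)\,,\qquad r\p_rH=R^{-1}(y\cdot a_3+r^2a_4)\,.
\]
\end{lemma}

\begin{proof}
We have $\abs{\X(s)-\Psi(s+x,y)}^2=R^2+x^4b_0+x^2y\cdot b_1$, where
\[
b_0=-\frac12\int_0^1\!\!\int_0^1\Big|\frac{\be_{\rm t}(s+\tau x)-\be_{\rm t}(s+\tau'x)}x\Big|^2d\tau\,d\tau'\,,\qquad
(b_1)_j=\frac{2\,\be_{{\rm n}_j}(s+x)\cdot(\X(s+x)-\X(s))}{x^2}\,.
\]
By Taylor's formula, $b_0$ and $b_1$ are built from the frame and from averages of translates of $\X''$. So they are bounded in $\Cz^\beta$ as functions of $s$. Differentiating the displayed formulas shows that $x\p_xb_0$ and $x\p_xb_1$ are bounded. Thus $b_0,b_1\in\mc A$.

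Let $\eta=\abs x/R$, $p_0=\eta^2x^2b_0$ and $p_1=\eta^2b_1$, so that $4\pi\mc G=R^{-1}(1+p_0+y\cdot p_1)^{-1/2}$. We have $1+x^2b_0\in[c_\Gamma^2,1]$. The distance from $\X(s)$ to $\Psi(s+x,y)$ is at least $\max\{r,c_\Gamma\abs x-r\}\gtrsim R$. Hence $1+p_0+\tau y\cdot p_1\gtrsim1$ for $0\le\tau\le1$.

Taylor expansion in $y\cdot p_1$ gives
\[
4\pi\mc G-R^{-1}=\abs x\,b_0\,\eta^3\,\mathsf F(\eta^2x^2b_0)+R^{-1}(y\cdot a+r^2a')\,,\qquad \mathsf F(p)=\frac{(1+p)^{-1/2}-1}p\,,
\]
with $a,a'\in\mc A$ and $a$ independent of $\theta$. At $r=0$ we have $\eta=1$, and in general $1-\eta=r^2R^{-2}/(1+\eta)$. So the first term on the right differs from its value at $r=0$ by an element of $r^2R^{-1}\mc A$. The sum over $n\neq0$ in $\overline{\mc G}$ is a smooth function of $(x,r^2)$, and contributes only to $a_2$ and $a_4$. This proves the first formula.

For the second formula, we compute
\[
r\p_r(4\pi\mc G-R^{-1})=-\frac{r^2}{R^3}\big[(1+p_0+y\cdot p_1)^{-3/2}-1\big]-\frac{y\cdot p_1}{2R}(1+p_0+y\cdot p_1)^{-3/2}\,.
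\]
We expand in $y\cdot p_1$ again, and use that $p_0/R^2$ and $r^2/R^2$ belong to $\mc A$.
\end{proof}

\begin{lemma}[Logarithmic kernels]\label{lem:logker}
Let $a\in\mc A$ and $r=\epsilon$. If $\norm{P_Nq}_{L^\infty}\le\ell(\epsilon N)N^{-\alpha}$ for all $N$, then for all $N$,
\[
\Big\|P_N\int_{-1/2}^{1/2}\frac{a(s,x)}R\,q(s+x)\,dx\Big\|_{L^\infty}\lesssim\ell(\epsilon N)^2N^{-\alpha}\,.
\]
\end{lemma}

\begin{proof}
We have $\norm q_{L^\infty}\lesssim\lge$ and $\int R^{-1}dx\lesssim\lge$, which settles the case $N<16$. Let $N\ge16$. Applying \eqref{eq:para} for each $x$, we may replace $q$ by $\Pt_Nq$ with an error $O(N^{-\beta}\lge^2)$. This error is acceptable by \eqref{eq:logs}.

The region $\abs x\le1/N$ contributes $O(\ell(\epsilon N)\|\Pt_Nq\|_{L^\infty})$. On $\abs x\ge1/N$ we integrate by parts in $x$. The function $\Pt_Nq$ has a primitive bounded by $CN^{-1}\|\Pt_Nq\|_{L^\infty}$, and $\abs{\p_x(a/R)}\lesssim x^{-2}$. So this region contributes $O(\|\Pt_Nq\|_{L^\infty})$.
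\end{proof}

\subsection{Proof of Lemma \ref{lem:B}}
Let $W=-\epsilon h\p_ru|_{r=\epsilon}$, so that $f=\int_0^{2\pi}W\,d\theta$. The point $\X(s)$ lies outside $\overline{\Omega_\epsilon}$, so Green's formula gives
\[
\int_{-1/2}^{1/2}\int_0^{2\pi}\big(\mc G\,W+vh\,r\p_r\mc G\big)\,d\theta\,dx=0\,.
\]
Here $r=\epsilon$, and $W$, $v$ and $h$ are evaluated at $s+x$. Let $\mc F=\epsilon\abs DK_1(\epsilon\abs D)$, with $\mc F[1]=1$. Since $h^\circ=1$, the part of this integral coming from $\overline{\mc G}$ is $\mc F\Lb f-\mc Fv$. The part coming from $H_0W$ is $\mc Kf$. By Lemma \ref{lem:kernel},
\begin{equation}\label{eq:null}
\mc F(v-\Lb f)-\mc Kf=\epsilon^2\int_{-1/2}^{1/2}\frac1R\Big(a_1\cdot\bm p-\pi a_3\cdot(\kappa_1,\kappa_2)v+\int_0^{2\pi}(a_2W+a_4hv)\,d\theta\Big)dx\,,
\end{equation}
where $\bm p=\epsilon^{-1}\int_0^{2\pi}(\cos\theta,\sin\theta)\,W\,d\theta$.

We claim that each of the densities $\bm p$, $\kappa_jv$, $W$ and $hv$ satisfies the hypothesis of Lemma \ref{lem:logker}, up to a constant. For $W$, this follows from Lemma \ref{lem:ext} and \eqref{eq:prod}. For $\kappa_jv$ and $hv$, we use $\norm{P_Nv}_{L^\infty}\lesssim\lambda_N^{-1}N^{-\alpha}$ together with \eqref{eq:prod} and \eqref{eq:logs}. For $\bm p$, the term $\p_rU^\circ$ drops out on integrating in $\theta$, so
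\[
\bm p=\int_0^{2\pi}(\cos\theta,\sin\theta)\big(-\p_rU^\perp+\hk\,\epsilon\p_rU\big)\big|_{r=\epsilon}\,d\theta\,.
\]
The claim then follows from both bounds in \eqref{eq:ext} and from \eqref{eq:prod}.

By Lemma \ref{lem:logker}, $P_N$ applied to \eqref{eq:null} is $O(\epsilon^2\ell(\epsilon N)^2N^{-\alpha})$. It remains to remove $\mc F$. For $N\le1/\epsilon$, Lemma \ref{lem:A} and \eqref{eq:mult} give
\[
\norm{P_N(v-\Lb f)}_{L^\infty}=\norm{P_N\Lb\Rd v}_{L^\infty}\lesssim N^{-2-\alpha}\,.
\]
By \eqref{eq:kernel} and \eqref{eq:bessel}, it follows that $\norm{P_N({\bf I}-\mc F)(v-\Lb f)}_{L^\infty}\lesssim\epsilon^2\ell(\epsilon N)N^{-\alpha}$. \qed

\subsection{Proof of Lemma \ref{lem:K}}
We have $\langle\mc Ke_\xi,e_\xi\rangle=\int_\T\overline H(x)e^{i\xi x}dx$, where $\overline H(x)=\int_\T H_0(s,x)\,ds$. The function $\overline H$ extends to a $1$-periodic function which is $C^2$ away from the integers. Fix $s$, let $\delta=\frac12\min\{\beta,1\}$, and put $q(x)=\abs{\X(s+x)-\X(s)}^2$. Then $q(0)=q'(0)=0$, and
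\[
q''(x)=2+2\X''(s+x)\cdot(\X(s+x)-\X(s))=2-\kappa(s)^2x^2+O(\abs x^{2+\delta})\,.
\]
Hence
\[
q^{-1/2}-\abs x^{-1}=\tfrac1{24}\kappa(s)^2\abs x+\varrho(x)\,,\qquad \abs{\p_x^j\varrho}\lesssim\abs x^{1+\delta-j}\quad(j=0,1,2)\,.
\]
So the distribution $\overline H''$ on $\T$ is the sum of an integrable function and a point mass at $0$ of weight $\frac1{48\pi}\int_\T\kappa^2$. The Riemann--Lebesgue lemma completes the proof. \qed

\section{Limits on the smoothing}\label{sec:lower}

\subsection{Proof of Lemma \ref{lem:high}}
Let $u$ be the harmonic extension of $e_\xi$, where $\xi\ge M/\epsilon$. We may assume $\epsilon\le r_*/8$. On the shell $\epsilon<r<r_*/2$, over one period, consider the form
\[
\mathsf E(\phi,w)=\iiint r\big(h^{-1}\phi_s\overline{w_s}+h\phi_r\overline{w_r}\big)\,ds\,dr\,d\theta\,,\qquad \mathsf E(w)=\mathsf E(w,w)\,.
\]
It omits only nonnegative terms of the Dirichlet energy, so $\langle\Lambda e_\xi,e_\xi\rangle\ge\mathsf E(u)$. Let $G$ be as in \eqref{eq:G} with $k=\hk(s,\theta)$, so that $h_0=h$. Since $\beta>1$, $G$ is $C^1$ in $s$. Put $\phi=e^{i\xi s}G$ and $w=u-\phi$. Then
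\begin{equation}\label{eq:Eexp}
\mathsf E(u)=\mathsf E(\phi)+2\Re\mathsf E(\phi,w)+\mathsf E(w)\,.
\end{equation}

We first bound $\mathsf E(\phi)$ from below. As $G$ is real, $\abs{\phi_s}^2\ge\xi^2G^2$. We integrate by parts in $r$ using \eqref{eq:Gode}, and recall that $h^\circ=1$ and $\hk^\circ=0$. This gives
\[
\mathsf E(\phi)\ge\lambda(\xi)+\iiint\omega\,\Phi_\xi^2\,\hk\,(1-e^{-2Y})\,ds\,dr\,d\theta-O(e^{-c\xi})\,.
\]
For large $M$ we have $\omega\ge\frac18$ by \eqref{eq:nu}. Since $Y$ has the sign of $\hk$, the integrand is nonnegative. For $t\le1/\xi$ we have $\Phi_\xi\gtrsim1$ and $\abs Y\lesssim1$, so there the integrand is $\gtrsim\epsilon\xi t\,\hk^2$. As $\int_\T\kappa^2\ge4\pi^2$, we obtain
\[
\mathsf E(\phi)\ge\lambda(\xi)+c_1\epsilon/\xi-O(e^{-c\xi})\,.
\]

Next, $w$ vanishes at $r=\epsilon$, so $\abs w^2\le2\epsilon^{-1}t\int rh\abs{w_r}^2dr$ on each radial segment. Integrating by parts and using \eqref{eq:Gode} again,
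\[
\mathsf E(\phi,w)=\iiint e^{i\xi s}\Big\{\big[-\hk\omega G-i\xi r(h^{-1}G)_s\big]\overline w+rh^{-1}G_s\overline{w_s}\Big\}\,ds\,dr\,d\theta+O(e^{-c\xi})\,\mathsf E(w)^{1/2}\,.
\]
We have $G\lesssim e^{-c\xi t}$ and $\abs{G_s}+\abs{(h^{-1}G)_s}\lesssim\epsilon e^{-c\xi t}$. The Cauchy--Schwarz inequality gives
\[
\abs{\mathsf E(\phi,w)}^2\lesssim\big(\epsilon^{-1}\xi^{-3}+\epsilon^3\xi^{-1}\big)\,\mathsf E(w)\,.
\]
The exponentially small terms are $O(\xi^{-4})$, and hence $O(\epsilon^3/\xi)$. From \eqref{eq:Eexp} we conclude that
\[
\langle\Rd e_\xi,e_\xi\rangle\ge\mathsf E(u)-\lambda(\xi)\ge\frac\epsilon\xi\Big(c_1-\frac C{M^2}-C\epsilon^2\Big)\,.
\]
Taking $M$ large and $\epsilon$ small proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:convex}}
Take $\be_{\rm n_1}$ to be the inward normal in the plane of the curve, so that $\hk=\kappa\cos\theta$. Let $u$ be the harmonic extension of $1$, and let $w=-\p_ru|_{r=\epsilon}$. Then
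\begin{equation}\label{eq:L1}
\Lambda[1]=\epsilon\int_0^{2\pi}w\,d\theta-\epsilon^2\kappa(s)\,p(s)\,,\qquad p(s)=\int_0^{2\pi}w\cos\theta\,d\theta\,.
\end{equation}
We show that $p$ never vanishes, using the reflection argument of Alexandrov and Serrin \cite{Serrin}.

Fix $s$. Let $\Pi$ be the plane through $\X(s)$ normal to $\be_{\rm n_1}(s)$, and let $\bx^*$ be the reflection of $\bx$ in $\Pi$. By convexity, $\Gamma_0$ lies on one side of $\Pi$. Let $\mc D$ be the set of points $\bx$ strictly on the other side such that $\bx^*\in\Omega_\epsilon$. Such a point is at least as far from $\Gamma_0$ as $\bx^*$ is, so $\mc D\subset\Omega_\epsilon$. The set $\mc D$ is connected, because each of its points can be moved to infinity within $\mc D$, perpendicularly away from the plane of the curve.

The function $d(\bx)=u(\bx^*)-u(\bx)$ is harmonic in $\mc D$ and decays at infinity. Since $u\le1$, it is nonnegative on $\p\mc D$. It is positive at the mirror image of a point of $\Gamma_\epsilon$ farthest from $\Pi$. Hence $d>0$ in $\mc D$.

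For $\cos\theta<0$, the point of $\Gamma_\epsilon$ with coordinates $(s,\theta)$ lies on $\p\mc D$. Its reflection has coordinates $(s,\pi-\theta)$, so $d$ vanishes there. The surface $\Gamma_\epsilon$ is $C^2$, and Hopf's lemma gives $w(s,\theta)>w(s,\pi-\theta)$. Therefore $p(s)<0$.

Now let $b<\beta$ be a positive noninteger. The gradient of the distance to $\Gamma_0$ is the radial unit vector, which is $C^{1+b}$ near $\Gamma_\epsilon$. So $\Gamma_\epsilon$ is a $C^{2+b}$ surface. By Schauder theory \cite[Theorem 6.19]{GT}, $u$ is $C^{2+b}$ up to $\Gamma_\epsilon$, and thus $w$ and $p$ are $C^{1+b}$. If $\Lambda[1]\in\Cz^\gamma$, then solving \eqref{eq:L1} for $\kappa$ gives $\kappa\in\Cz^{\min\{\gamma,1+b\}}$. Repeating this argument finitely many times with the improved regularity of $\X$, we obtain $\X\in\Cz^{2+\gamma}$. \qed

\end{document}
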